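\documentclass[twocolumn]{revtex4-2}

\usepackage{amsmath}
\usepackage{slashed}

\def\nn{\nonumber}
\def\TM{{\rm TM}}
\def\TE{{\rm TE}}

\begin{document}

\title{Reflection and Photon Emission of Layered Dirac Materials from Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A sheet of Dirac electrons that absorbs light also emits it, and the emitted field acts back on the sheet.
A recent formula for the reflection coefficient includes this effect through a fitted emission-to-absorption ratio.
We calculate both the ratio and the reflection coefficient from quantum electrodynamics for a thin stack of $N$ undoped graphene layers, to first order in $1/N$ and for arbitrary $N\alpha$ and velocity ratio $v/c$.
The stack reflects like a classical one with $N+\nu$ layers, where $\nu$ is positive and is given by one explicit integral.
At weak coupling this yields the two-loop conductivity in closed form for every $v/c$, joining the two values known for $v/c\to0$ and $v=c$.
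We also obtain the energy and angular distribution of the emitted photons.
For slow electrons and weak screening, the emission-to-absorption ratio is $14\alpha(v/c)^2/9\pi$.
The special thickness $N=2/\pi\alpha$ survives, with a shift that we find in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Graphene is a rare example of an optical material whose response is set by a fundamental constant.
One undoped layer has the dynamical conductivity $\pi\alpha\epsilon_0c$, where $\alpha$ is the fine-structure constant.~\cite{Ando2002,Nair2008}
A thin stack of $N$ layers therefore has the classical transmission and reflection coefficients
\begin{align}
 t_0=\frac{1}{1+\lambda},\quad r_0=-\frac{\lambda}{1+\lambda},\quad \lambda\equiv\frac{N\pi\alpha}{2},
\end{align}
and the absorptance $A_{abs}=2\lambda t_0^2$.
Sasaki proposed that the scattered light and the light emitted by the sheet form a two-state system, with the corrected reflection coefficient~\cite{Sasaki2023}
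\begin{align}
 r_\pm=r_0\pm\frac{t_0+r_0}{|t_0+r_0|}\sqrt{\frac{{\cal B}A_{abs}}{2}}\,|t_0|.
 \label{eq:old}
\end{align}
The two states decouple at the special thickness $N=2/\pi\alpha$, where $t_0+r_0=0$.
The emission-to-absorption ratio ${\cal B}$ was fitted to reflectance data,~\cite{Sasaki2022} and its calculation was left open.

Field theory has supplied related results in two limits of $\beta=v/c$, where $v$ is the Fermi velocity.
Write the relative two-loop correction to the conductivity as $\alpha C(\beta)$.
For the instantaneous Coulomb interaction, $\beta\to0$, one has $\beta C=(19-6\pi)/12$.~\cite{Mishchenko2008,Sheehy2009,Link2016}
At the Lorentz-invariant point, $C(1)=(92-9\pi^2)/18\pi$,~\cite{Teber2012,Teber2018} and the expansion in the inverse number of flavors is also understood.~\cite{Huh2015,Giombi2016,DiPietro2019}
The first limit contains no real photons, and the second is far from graphene, where $\beta\simeq1/300$.
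Few results exist between them,~\cite{Teber2018} and to our knowledge $C(\beta)$ is not among them.
Photon emission with an electron-hole pair left in the sheet was studied by Kashuba and Fal'ko as electronic Raman scattering, for small $\beta$ and small frequency shifts.~\cite{Kashuba2009}
The ratio ${\cal B}$ requires the whole spectrum.

In this paper, we determine the reflected and the emitted light together, with no adjustable parameter.
We keep the full dependence on $\beta$ and $\lambda$ and expand only in $1/N$.
Both quantities follow from the forward light-by-light amplitude of the sheet, which we obtain in algebraic form.
Its integral gives the reflection coefficient, Eqs.~(\ref{eq:r}) and (\ref{eq:nu}), and its discontinuity gives the emission spectrum, Eq.~(\ref{eq:spec}).
The known values of $C$ are not used as input, and so provide independent checks.

Section~\ref{sec:2} defines the model and reduces the reflection coefficient to an integral over one screened photon.
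In Sec.~\ref{sec:3} we evaluate this integral, locate the special thickness, and calculate ${\cal B}$.
Section~\ref{sec:4} compares the results with Eq.~(\ref{eq:old}) and states their range of validity, and Sec.~\ref{sec:5} is a summary.
The loop calculations are given in the appendices.

\section{Boundary condition and screened gauge field}\label{sec:2}

We set $\hbar=c=\epsilon_0=1$, so that $e^2=4\pi\alpha$ and $v=\beta\le1$.
As in Ref.~\onlinecite{Sasaki2023}, all $N$ layers lie at $x=0$ in vacuum, and no current flows between them.
They are clean, undoped and at zero temperature.
Each layer holds four massless two-component Dirac fields, for spin and valley.

For weak light at normal incidence, Amp\`ere's law gives
\begin{align}
 \partial_xA_z|_{x=0_+}-\partial_xA_z|_{x=0_-}+J_z=0.
\end{align}
We take its expectation value and define $\sigma$ as the response to the total mean field, $\langle J_z\rangle=\sigma\langle E_z(0)\rangle$.
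Continuity of $E_z$ then gives
\begin{align}
 t=1+r=\frac{2}{2+\sigma}.
 \label{eq:exact}
\end{align}
This relation is exact in linear response.
All effects of emission are contained in $\sigma$, which is given by the one-photon-irreducible self-energy.

To calculate $\sigma$ we use imaginary time $\tau$ and put $x_0=\beta\tau$, $a_0=eA_\tau/\beta$ and $a_{y,z}=eA_{y,z}$.
Each Dirac field then has the isotropic Lagrangian $\bar\psi\gamma_\mu(\partial_\mu+ia_\mu)\psi$ in three Euclidean dimensions, with Pauli matrices $\gamma_\mu$.
Integrating it out gives
\begin{align}
 W[a]=-{\rm Tr}\ln(1+G\slashed{a}),\quad G(k)=\slashed{k}/k^2.
\end{align}
The odd orders of $W$ vanish by Furry's theorem, and the Chern-Simons terms cancel between the valleys.

Consider a mode with momentum $q=(q_0,{\bf q})$, and let $Q=|q|$ and $u=q_0/Q$.
It has two polarizations orthogonal to $q$.
The TE polarization $n$ lies in the sheet and is perpendicular to ${\bf q}$, and the TM polarization is orthogonal to $n$.
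The quadratic part of $W$ is $\frac12(Q/16)(|a_\TE|^2+|a_\TM|^2)$ per mode, which gives $\sigma=4Ne^2/16=N\pi\alpha$.

Outside the sheet the mode decays as $e^{-\kappa|x|}$, where
\begin{align}
 \kappa=\beta QY,\quad Y(u)=\sqrt{u^2+(1-u^2)/\beta^2}.
\end{align}
The Maxwell action of the two half-spaces is $\kappa|A_T|^2+|E_L|^2/\kappa$ per unit $\tau$, where $T$ and $L$ denote the in-plane components perpendicular and parallel to ${\bf q}$.
We have $eA_T=a_\TE$ and $e|E_L|=\beta Q|a_\TM|$.
Per unit $x_0$, this action is therefore $(Q/e^2)(Y|a_\TE|^2+|a_\TM|^2/Y)$.
Adding the quadratic part of $4NW$, we obtain the screened propagators
\begin{align}
 D_s&=\frac{4f_s}{NQ}\qquad(s=\TM,\TE),\nn\\
 f_\TM&=\frac{\lambda Y}{1+\lambda Y},\quad f_\TE=\frac{\lambda}{Y+\lambda}.
 \label{eq:D}
\end{align}

At fixed $\lambda$ the entire action for $a$ is proportional to $N$, so each photon loop costs a factor $1/N$.~\cite{Son2007,DiPietro2019}
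There is no cubic vertex.
The only one-loop correction to the self-energy is thus the quartic vertex with two legs joined.
(A similar use of forward light-by-light scattering is made for the hadronic vacuum polarization.~\cite{Biloshytskyi2023})

Let $p=(P,{\bf 0})$ be the external momentum.
We write $2T_s$ for the quartic vertex of $W$ with momenta $(p,-p,q,-q)$, traced over the polarization of the first two legs and with the last two polarized along $s$.
By the Ward identity, only the two in-plane directions contribute to the trace.
The traced quadratic vertex is $P/8$.
Hence $\sigma=(N+\nu)\pi\alpha$, and
\begin{align}
 r&=-\frac{(N+\nu)\pi\alpha}{2+(N+\nu)\pi\alpha},
 \label{eq:r}\\
 \nu&=\frac{8N}{P}\int\frac{d^3q}{(2\pi)^3}\sum_sT_sD_s+{\cal O}(1/N).
 \label{eq:loop}
\end{align}
The velocity counterterm does not contribute at this order, because the leading conductivity is independent of $v$.
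We will see that the integral converges absolutely, so no subtraction is needed.
It is proportional to $P$, so $\nu$ is real and independent of frequency.

\section{Construction of reflected and emitted light}\label{sec:3}

The amplitudes $T_s$ are homogeneous of degree $-1$ in the momenta, and we set $P=1$.
With $R=|p-q|=\sqrt{1-2Qu+Q^2}$, define
\begin{align}
 F_\TM(Q,u)&=\frac{R}{Qu}\left(1+\frac{2Q^2}{1+u}\right),\nn\\
 F_\TE(Q,u)&=\frac{R}{Qu}\left(1+\frac{2uQ^2}{1+u}\right)+\frac{Q(1-u)^2}{uR}.
 \label{eq:F}
\end{align}
The fermion loop gives [see Appendix~\ref{app:T}]
\begin{align}
 8QT_s&=c_s-F_s(Q,u)-F_s(Q,-u),
 \label{eq:T}\\
 c_\TM&=-2-\frac{4Q(1+Q)}{1-u^2},\nn\\
 c_\TE&=-4(1+Q)-c_\TM.\nn
\end{align}
The poles at $u=0$ and $u=\pm1$ cancel among the terms.
For large $Q$, expanding $R$ gives $8QT_\TM\simeq(5u^2-1)/2Q^2$ and $8QT_\TE\simeq(7u^2-3)/2Q^2$.
Equation~(\ref{eq:loop}) therefore converges.

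First we construct the reflected light.
Since $f_s$ depends only on $u$, we can integrate over $Q$ once for all $\lambda$ and $\beta$.
The kernels $K_s(u)=\int_0^\infty8QT_s\,dQ$ are [see Appendix~\ref{app:K}]
\begin{align}
 K_\TM(u)&=\frac53-\frac{1-u^2}{u}\ln\frac{1+u}{1-u},\nn\\
 K_\TE(u)&=K_\TM(u)-\frac{1-u^2}{3}.
 \label{eq:K}
\end{align}
Equation~(\ref{eq:loop}) becomes
\begin{align}
 \nu(\lambda,\beta)=\frac{2}{\pi^2}\int_0^1du\left[\frac{\lambda YK_\TM}{1+\lambda Y}+\frac{\lambda K_\TE}{Y+\lambda}\right].
 \label{eq:nu}
\end{align}
Equations~(\ref{eq:r}) and (\ref{eq:nu}) are our formula for the reflection coefficient.
The photons emitted by the sheet, real and virtual, act as an additional fraction $\nu$ of a layer.

Expanding Eq.~(\ref{eq:nu}) to first order in $\alpha$ gives $\nu/N=\alpha C(\beta)$.
This is the complete two-loop correction for any $N$, since all irreducible two-loop diagrams have a single fermion loop.
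With
\begin{align}
 X=\frac{\arccos\beta}{\sqrt{1-\beta^2}},\quad \chi_2(z)=\sum_{k=0}^\infty\frac{z^{2k+1}}{(2k+1)^2},\nn
\end{align}
we find [see Appendix~\ref{app:C}]
\begin{align}
 \pi C(\beta)={}&\frac76+\left(\frac{19}{6\beta}+2\beta\right)X+\frac{\beta(X-\beta)}{6(1-\beta^2)}\nn\\
 &+\frac{2(3+\beta^2)}{3(1-\beta^2)}\ln\beta\nn\\
 &-\frac{1+\beta^2}{\beta}\left[\frac{\pi^2}{4}+2\chi_2\!\left(\frac{1-\beta}{1+\beta}\right)\right].
 \label{eq:C}
\end{align}
As $\beta\to1$, the right-hand side tends to $46/9-\pi^2/2$, which is the Lorentz-invariant value.~\cite{Teber2012}
For small $\beta$,
\begin{align}
 C=\frac{19-6\pi}{12\beta}+\frac{15-4\pi}{8}\beta-\frac{20}{9\pi}\beta^2+{\cal O}(\beta^3).
\end{align}
The first term is Mishchenko's value,~\cite{Mishchenko2008} and the others come from retardation and transverse photons.
Also, at $\beta=1$ and $\lambda\to\infty$, Eq.~(\ref{eq:nu}) gives $\nu/N=(368/9\pi^2-4)/4N\simeq0.1429/4N$.
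This is the known correction in three-dimensional electrodynamics with $4N$ flavors.~\cite{Huh2015,Giombi2016}

The kernels change sign, but $\nu$ does not.
For all $\lambda>0$ and $0<\beta\le1$,
\begin{align}
 0<\nu\le\nu_0+\frac{5\lambda\beta}{3\pi},\quad \nu_0\equiv\frac{16}{3\pi^2}-\frac12\simeq0.0404.
 \label{eq:bound}
\end{align}
To prove this, we note that $K_\TM=-\frac13+4\sum_{k\ge1}u^{2k}/(4k^2-1)$.
Both kernels therefore increase on $[0,1]$, up to $K_s(1)=5/3$, and $K_\TM$ has a single zero $u_0$.
Their integrals over $[0,1]$ are
\begin{align}
 &\int K_\TM\,du=\frac83-\frac{\pi^2}{4}=\frac{\pi^2\nu_0}{2},\nn\\
 &\int K_\TE\,du=\frac{22}{9}-\frac{\pi^2}{4}>-0.023,\nn\\
 &\int\sqrt{1-u^2}\,K_\TM\,du=\frac{\pi(19-6\pi)}{12}>0.039.\nn
\end{align}
Because $Y\ge1$, we have $f_\TM\ge\bar f\ge f_\TE$ with $\bar f=\lambda/(1+\lambda)$.
The function $g=f_\TM/\sqrt{1-u^2}$ increases with $u$, since $Y/\sqrt{1-u^2}$ increases and $Y$ does not.
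Thus $K_\TM\,[g(u)-g(u_0)]\ge0$, and $\int K_\TM f_\TM\,du>0.039\bar f$.
Both $K_\TE$ and $f_\TE$ are nondecreasing, so Chebyshev's integral inequality gives $\int K_\TE f_\TE\,du>-0.023\bar f$.
The sum is positive.
For the upper bound, $f_\TM\le1$ is nonincreasing, so the same inequality gives $\int K_\TM f_\TM\,du\le\pi^2\nu_0/2$.
The TE term is bounded using $K_\TE\le5/3$ and $f_\TE\le\lambda\beta/\sqrt{1-u^2}$, which completes the proof.

The special thickness is where $t+r=(2-\sigma)/(2+\sigma)$ vanishes.
To the present order we need $\nu$ only at $\lambda=1$.
There the two weights satisfy $f_\TM+f_\TE=1$ for every $u$ and $\beta$, so that
\begin{align}
 \nu(1,\beta)=\nu_0-\frac{2}{3\pi^2}\int_0^1\frac{1-u^2}{1+Y}\,du.\nn
\end{align}
The integrand equals $\beta^2(Y-1)/(1-\beta^2)$, and $\int_0^1Y\,du=(X+\beta)/2\beta$.
We obtain
\begin{align}
 N_*=\frac{2}{\pi\alpha}+\frac12-\frac{16}{3\pi^2}+\frac{\beta(X-\beta)}{3\pi^2(1-\beta^2)}+{\cal O}(\alpha).
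 \label{eq:Nstar}
\end{align}
For $\beta=1/300$ the shift is $-0.040$, from $87.24$ to $87.20$.
The nearest integer remains 87, even though the bare Coulomb coupling $\alpha/\beta\simeq2.2$ is large.

Next we construct the emitted light, taking $\beta<1$.
To first order in $1/N$, an incident photon of frequency $\omega$ can leave an inelastically scattered photon only together with one electron-hole pair.
Additional pairs or photons cost further powers of $1/N$, and conversion into two photons is forbidden by Furry's theorem.
Let the emitted photon have frequency $\xi\omega$ and make an angle $\vartheta$ with the normal.
Put
\begin{align}
 \eta=\sqrt{1-\beta^2\sin^2\vartheta},\quad Y=|\cos\vartheta|/\eta,\nn
\end{align}
where the second expression is the function $Y(u)$ at $u=1/\eta$.
The number ${\cal N}$ of emitted photons per absorbed photon, integrated over the azimuth, is distributed as [see Appendix~\ref{app:S}]
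\begin{align}
 \frac{d^2{\cal N}}{d\xi\,d\cos\vartheta}=\frac{\alpha\beta^2Y^2}{\pi\eta}\left[\frac{F_\TM}{(1+\lambda Y)^2}+\frac{F_\TE}{(Y+\lambda)^2}\right].
 \label{eq:spec}
\end{align}
Here $F_s=F_s(\xi\eta,1/\eta)$ are the functions in Eq.~(\ref{eq:F}), and $0<\xi<1/(1+\beta\sin\vartheta)$.
The two terms give the two polarizations.
The emission is the same on both sides of the sheet, as in Ref.~\onlinecite{Sasaki2023}.

The photon number has the usual soft divergence, $d\xi/\xi$, but the emitted energy is finite.
The emission-to-absorption ratio is ${\cal B}=\int\xi\,d{\cal N}$.
To leading order in $\beta$, we have $\eta=1$ and $F_s=(1-\xi)(1+\xi^2)/\xi$.
Near $\xi=1$ this is linear in the frequency shift, like the continuum of Ref.~\onlinecite{Kashuba2009}.
Using $\int_0^1(1-\xi)(1+\xi^2)d\xi=7/12$, we obtain
\begin{align}
 {\cal B}&=\frac{7\alpha\beta^2}{6\pi}\left[h(\lambda)+\frac{h(1/\lambda)}{\lambda^2}\right],
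 \label{eq:B}\\
 h(\lambda)&=\int_0^1\frac{Y^2dY}{(Y+\lambda)^2}=\frac{1+2\lambda}{1+\lambda}-2\lambda\ln\frac{1+\lambda}{\lambda}.\nn
\end{align}
The ratio decreases with $\lambda$.
It starts from $14\alpha\beta^2/9\pi$ and equals $7(3-4\ln2)\alpha\beta^2/6\pi$ at the special thickness.
For $\beta=1/300$, these values are $4.0\times10^{-8}$ and $6.8\times10^{-9}$.

\section{Discussion}\label{sec:4}

We first compare our result with Eq.~(\ref{eq:old}).
To the order calculated, Eq.~(\ref{eq:r}) reads
\begin{align}
 r=r_0-\frac{\pi\alpha}{2}\,t_0^2\,\nu.
\end{align}
By Eq.~(\ref{eq:bound}) the correction is negative.
For $N<2/\pi\alpha$ this is the sign of $r_-$, the branch favored in Refs.~\onlinecite{Sasaki2023,Sasaki2022}.
However, the expansion gives only one branch, and it is smooth at the special thickness, where Eq.~(\ref{eq:old}) jumps.

The correction is also of a different order.
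At fixed $\lambda$ and $\beta$, the ratio ${\cal B}$ is of order $1/N$, so Eq.~(\ref{eq:old}) would give a term of order $N^{-1/2}$.
No such term occurs.
The emitted photon leaves a pair in the sheet, so its state is orthogonal to that of the elastically reflected photon, and the two amplitudes do not add.
Emission changes $r$ only through $\sigma$, where it enters together with the reabsorbed photons of Eq.~(\ref{eq:loop}).
The special thickness still separates the two kinds of light.
At $t+r=0$, equal in-phase beams from both sides produce no elastic output,~\cite{Chong2010} and only the emitted light remains.

The fitted value ${\cal B}=7\times10^{-4}$ is more than $10^4$ times larger than Eq.~(\ref{eq:B}).
Spontaneous emission by clean Dirac electrons, at the order calculated, cannot account for it.
The fit was made with visible light on graphite flakes, where band structure, interlayer coupling and finite thickness also matter.
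We do not attempt to explain those data.

Our formulas are coefficients of a perturbative expansion, and we have not calculated the next order.
At that order the running of $v$ brings in logarithms of the frequency,~\cite{Gonzalez1994} so $\beta$ should be taken at the scale $\omega$.
The expansion parameter is the inverse number of Dirac fields, $1/4N$.
It is small near the special thickness, but for a suspended monolayer the numerical values are only indicative.
Equation~(\ref{eq:C}) applies to any $N$ when $\alpha/\beta$ and $N\alpha/\beta$ are small.
The virtual photons have wave numbers of order $\omega/v$, so the stack must be thinner than $v/\omega$.
For 87 electronically decoupled layers at the graphite spacing, this requires photon energies well below 20 meV, with temperature and doping smaller still.

The environment enters only through $D_s$, because $T_s$ is a property of a single layer.
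Suppose that the sheet lies between nondispersive media with permittivities $\varepsilon_1$ and $\varepsilon_2$, and let $Y_j^2=\varepsilon_ju^2+(1-u^2)/\beta^2$.
Repeating the derivation of Eq.~(\ref{eq:D}), we replace $Y$ by $(Y_1+Y_2)/2$ in $f_\TE$, and $1/Y$ by $(\varepsilon_1/Y_1+\varepsilon_2/Y_2)/2$ in $f_\TM$.
Equation~(\ref{eq:nu}) then gives the conductivity with the same kernels.

\section{Conclusion}\label{sec:5}

We have calculated the reflection coefficient of a thin stack of Dirac layers with photon emission included, to first order in $1/N$ and for arbitrary $N\alpha$ and $v/c$.
The result is the classical formula with $N$ replaced by $N+\nu$, where $\nu>0$ is given by Eq.~(\ref{eq:nu}).
It contains the two-loop conductivity for every velocity ratio, Eq.~(\ref{eq:C}), and it fixes the special thickness, Eq.~(\ref{eq:Nstar}).
The same amplitude gives the spectrum of the emitted light, and with it the emission-to-absorption ratio that previously had to be fitted.

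\appendix

\section{Derivation of Eq.~(\ref{eq:T})}\label{app:T}

We restore $P$ and write $\int_k=\int d^3k/(2\pi)^3$.
Let $k_1=k$, $k_2=k+p$, $k_3=k+p+q$ and $k_4=k+q$, with $d_i=k_i^2$ and $G_i=G(k_i)$.
The quartic vertex is a sum over six cyclic orderings, which are equal in pairs.
For a polarization vector $\epsilon$, this gives $T_\epsilon=U_\epsilon(q)+U_\epsilon(-q)+V_\epsilon$, where
\begin{align}
 U_\epsilon(q)&=\int_k{\rm tr}[\gamma_\mu G_2\gamma_\mu G_1\slashed{\epsilon}G_4\slashed{\epsilon}G_1],\nn\\
 V_\epsilon&=\int_k{\rm tr}[\gamma_\mu G_2\slashed{\epsilon}G_3\gamma_\mu G_4\slashed{\epsilon}G_1].
\end{align}
These integrals converge.
The choice $\epsilon=n$ gives $T_\TE$.
The sum over three orthonormal vectors, labeled ``tot'', gives $T_\TM+T_\TE$, because the longitudinal part vanishes by the Ward identity.

Put $\rho=p\cdot q$, $E=P+Q+R$ and $k_n=k\cdot n$.
Note that $n$ is orthogonal to both $p$ and $q$.
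We need five integrals:
\begin{align}
 &\int_k\frac{1}{d_2d_4}=\frac{1}{8R},\qquad
 \int_k\frac{1}{d_1d_2d_4}=\frac{1}{8PQR},\nn\\
 &\int_k\frac{k_n^2}{d_1d_2d_4}=\frac{1}{16E},\quad
 \int_k\frac{k_n^2}{d_1^2d_2d_4}=\frac{1}{16PQE},\nn\\
 &\int_k\frac{(d_2-P^2)(d_4-Q^2)}{d_1^2d_2d_4}=\frac{\rho}{8PQR}.
 \label{eq:masters}
\end{align}
The first is the standard bubble.
For the others we use the familiar inversion $k=k'/k'^2$, with $p'=p/P^2$ and $q'=q/Q^2$.
Under it,
\begin{align}
 &d^3k=d^3k'/d_1'^3,\quad d_1=1/d_1',\quad k_n=k_n'/d_1',\nn\\
 &d_2=P^2d_2'/d_1',\quad d_4=Q^2d_4'/d_1',\nn
\end{align}
and $(P',Q',R')=(Q,P,R)/PQ$.
The second integral becomes a bubble.

Call the third integral $I$.
It is symmetric in $P,Q,R$ and has degree $-1$, so inversion turns the fourth into $I/PQ$.
By symmetry, doubling $d_2$ or $d_4$ instead of $d_1$ gives $I/PR$ or $I/QR$.
The identity $\int_k\partial_{k_n}(k_n/d_1d_2d_4)=0$ then reads $1/8PQR=2IE/PQR$, so $I=1/16E$.

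The fifth integral becomes $\int_{k'}(d_2'-d_1')(d_4'-d_1')/d_1'd_2'd_4'$.
It converges, so we may evaluate it term by term in dimensional regularization, where only $\int_{k'}d_1'/d_2'd_4'$ survives.
With $l=k'+(p'+q')/2$, we have $d_1'=(d_2'+d_4')/2+p'\cdot q'-l\cdot(p'+q')$.
Only $p'\cdot q'$ contributes, and the result is $p'\cdot q'/8R'=\rho/8PQR$.

The traces follow from $\gamma_\mu M\gamma_\mu=2\,{\rm tr}M-M$, which holds for any $2\times2$ matrix $M$.
For $U$ we find
\begin{align}
 U_{\rm tot}&=\int_k\frac{d_1^2-2\rho d_1+(d_2-P^2)(d_4-Q^2)}{d_1^2d_2d_4}\nn\\
 &=\frac{1}{8R}\left(1-\frac{\rho}{PQ}\right),\nn\\
 U_{\rm tot}-U_n&=4\int_k\frac{k_n^2(d_2-P^2)}{d_1^2d_2d_4}=\frac{1}{8Q}-\frac{P}{4QE}.
\end{align}
The last line uses the third integral of Eq.~(\ref{eq:masters}) at $P=0$.
For $V$, write $(ij)=k_i\cdot k_j$ and $\langle\cdots\rangle=\int_k(\cdots)/d_1d_2d_3d_4$.
Then
\begin{align}
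 V_{\rm tot}&=2\langle(12)(34)+(14)(23)-5(13)(24)\rangle,\nn\\
 V_{\rm tot}-V_n&=4\langle(14)(23)-(12)(34)-(13)(24)\rangle\nn\\
 &\quad+4(2Q^2-P^2)\langle k_n^2\rangle.
\end{align}
Define $R_\pm=|p\pm q|$, $E_\pm=P+Q+R_\pm$, $\Delta_\pm=1/8PQR_\pm$, $\Delta=\Delta_++\Delta_-$ and $\Sigma=P^2+Q^2$.
The identity $d_1+d_3-d_2-d_4=2\rho$ reduces the boxes to triangles:
\begin{align}
 \langle1\rangle&=\frac{\Delta_--\Delta_+}{\rho}=\frac{1}{2PQR_+R_-(R_++R_-)},\nn\\
 \langle k_n^2\rangle&=\frac{E_-^{-1}-E_+^{-1}}{16\rho}=\frac{1}{4E_+E_-(R_++R_-)}.
\end{align}
Using $2(ij)=d_i+d_j-(k_i-k_j)^2$, we obtain
\begin{align}
 4\langle(12)(34)\rangle&=\frac{1}{4Q}+(PQ-2P^2)\Delta+P^4\langle1\rangle,\nn\\
 4\langle(14)(23)\rangle&=\frac{1}{4P}+(PQ-2Q^2)\Delta+Q^4\langle1\rangle,\nn\\
 4\langle(13)(24)\rangle&=\frac{1}{4P}+\frac{1}{4Q}-2\Sigma\Delta+\Sigma^2\langle1\rangle.
\end{align}
Collecting the terms gives
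\begin{align}
 T_{\rm tot}={}&(2PQ+4\Sigma)\Delta-\frac{1}{2P}-\frac{1}{2Q}\nn\\
 &-(2\Sigma^2+P^2Q^2+\rho^2)\langle1\rangle,\nn\\
 T_\TM={}&4P^2\Delta-2P^2\Sigma\langle1\rangle+4(2Q^2-P^2)\langle k_n^2\rangle\nn\\
 &-\frac{1}{4Q}-\frac{P}{4Q}\left(\frac{1}{E_+}+\frac{1}{E_-}\right).
\end{align}
In this form the only singularities at finite $q$ are the integrable factors $1/Q$ and $1/R_\pm$.
Finally we set $P=1$ and substitute $\Sigma=R_\pm^2\mp2Qu$ and $1/E_\pm=(1+Q-R_\pm)/[2Q(1\mp u)]$.
This gives Eq.~(\ref{eq:T}).

\section{Derivation of Eq.~(\ref{eq:K})}\label{app:K}

We integrate each term of Eq.~(\ref{eq:T}) between a lower and an upper cutoff in $Q$.
The sum converges, so all powers and logarithms of the cutoffs cancel.
The symbol $\doteq$ means that they have been dropped, and in this sense $\int c_s\,dQ\doteq0$.
Let $\ell(u)=\ln[2/(1-u)]$.
The primitives $\ln(Q-u+R)$ and $-\ln[(1-uQ+R)/Q]$ give $\int dQ/R\doteq\int dQ/QR\doteq\ell$.
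The other primitives we need are
\begin{align}
 \int\frac{Q\,dQ}{R}&=R+u\int\frac{dQ}{R},\nn\\
 \int QR\,dQ&=\frac{R^3}{3}+\frac{u(Q-u)R}{2}+\frac{u(1-u^2)}{2}\int\frac{dQ}{R}.\nn
\end{align}
Together with $R/Q=(1/Q-2u+Q)/R$, they give
\begin{align}
 \int\frac{Q}{R}\,dQ&\doteq u\ell-1-u,\nn\\
 \int\frac{R}{Q}\,dQ&\doteq(1-u)\ell-1-u,\nn\\
 \int QR\,dQ&\doteq\frac{u(1-u^2)}{2}\ell+\frac{(1+u)^2(5u-4)}{12}.
\end{align}
Therefore
\begin{align}
 \int F_\TM\,dQ&\doteq\frac{1-u^2}{u}\ell-\frac{5(1+u)(2-u)}{6u},\nn\\
 \int F_\TE\,dQ&\doteq\frac{1-u^2}{u}\ell+\frac{(1+u)(5u-4)}{6}\nn\\
 &\quad-\frac{1+u}{u}\left[1+(1-u)^2\right].
\end{align}
The even parts of the rational terms are $-5/6$ and $-2/3-u^2/6$, respectively.
Adding the values at $u$ and $-u$ and changing the sign, we obtain Eq.~(\ref{eq:K}).

\section{Derivation of Eq.~(\ref{eq:C})}\label{app:C}

All integrals here are over $0<u<1$.
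Let $m^2=1-\beta^2$, $w=\beta Y=\sqrt{1-m^2u^2}$ and $L=\ln[(1+u)/(1-u)]$.
Equation~(\ref{eq:nu}) gives
\begin{align}
 \pi C=\frac1\beta\int wK_\TM\,du+\beta\int\frac{K_\TE}{w}\,du.
 \label{eq:Cint}
\end{align}
The substitution $mu=\sin\phi$ yields
\begin{align}
 &\int\frac{du}{w}=X,\qquad\int w\,du=\frac{X+\beta}{2},\nn\\
 &\int\frac{u^2du}{w}=\frac{X-\beta}{2m^2},\quad\int\frac{du}{w(w+\beta)}=-\frac{\ln\beta}{m^2}.\nn
\end{align}
We integrate the terms containing $L$ by parts, choosing primitives that vanish at $u=1$.
With $dL/du=2/(1-u^2)$ and $w^2-\beta^2=m^2(1-u^2)$, this gives
\begin{align}
 M_1\equiv\int\frac{uL}{w}\,du&=\int\frac{2\,du}{w+\beta}=2X+\frac{2\beta\ln\beta}{m^2},\nn\\
 \int uwL\,du&=\frac{X+\beta+\beta^2M_1}{3},\nn\\
 \int\frac{uL}{w^3}\,du&=\frac2\beta\int\frac{du}{w(w+\beta)}=-\frac{2\ln\beta}{\beta m^2}.\nn
\end{align}
By the last line, $M_0\equiv\int(L/uw)\,du$ satisfies $dM_0/d\beta=2\ln\beta/m^2$.
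Since $M_0=\pi^2/4$ at $\beta=1$,
\begin{align}
 M_0=\frac{\pi^2}{4}+2\chi_2\!\left(\frac{1-\beta}{1+\beta}\right).\nn
\end{align}
Using also $\int(wL/u)\,du=M_0-m^2M_1$, we find
\begin{align}
 \int wK_\TM\,du&=\frac76(X+\beta)-M_0+\left(1-\frac{2\beta^2}{3}\right)M_1,\nn\\
 \int\frac{K_\TE}{w}\,du&=\frac43X+\frac{X-\beta}{6m^2}-M_0+M_1.
\end{align}
Substitution into Eq.~(\ref{eq:Cint}) gives Eq.~(\ref{eq:C}).
The limits $\beta\to1$ and $\beta\to0$ give the three integrals used to prove Eq.~(\ref{eq:bound}).

\section{Derivation of Eq.~(\ref{eq:spec})}\label{app:S}

Two tree diagrams describe the absorption of a photon $p$ with the creation of a pair and a photon $q$.
Their four products are the cuts of $2U_\epsilon(q)+2V_\epsilon$ across the two lines that together carry $p-q$.
By the cutting rule,~\cite{Cutkosky1960} the squared amplitude summed over pair states is the discontinuity of $2T_s$ in $R^2$ at fixed $P^2$ and $Q^2$.
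It comes from the part of $2T_s$ that is odd in $R$, which is $-F_s(Q,u)/4Q$ at $P=1$.

We continue this part to real photons, measuring in-plane wave vectors as $\beta{\bf q}$.
Then $P^2=-\omega^2$, $Q^2=-(\xi\eta\omega)^2$ and $\rho=-\xi\omega^2$.
Apart from $R$, the odd part contains only one square root, $PQ$, and we must fix its sign.
It arises from the average of an uncut propagator over the direction $\phi$ of the pair in its rest frame.
By the first two integrals of Eq.~(\ref{eq:masters}), the average of $1/d_1$ is $1/PQ$.
For real photons,
\begin{align}
 d_1=-\xi\omega^2\left(1+\sqrt{1-\eta^2}\cos\phi\right),\nn
\end{align}
which never vanishes, and the average of $1/d_1$ is $-1/\xi\eta\omega^2$.
Thus $PQ=-\xi\eta\omega^2$ and $u=\rho/PQ=1/\eta$.
The continuation amounts to scaling $(P,Q,R)=(1,\xi\eta,R)$ by $-i\omega$, where
\begin{align}
 R^2=(1-\xi)^2-\xi^2\beta^2\sin^2\vartheta.\nn
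\end{align}
The range of $\xi$ follows from $\xi<1$ and $R^2>0$.

Pair creation without emission is given in the same normalization by the discontinuity of $P/8$.
The ratio of the two squared amplitudes, each summed over pair states, is
\begin{align}
 S_s=\frac{-F_s/(4\xi\eta)}{(-i\omega)^2/8}=\frac{2F_s}{\xi\eta\omega^2}.
 \label{eq:S}
\end{align}
The local incident field $t_0$ is common to both and cancels.
The trace averages over the incident polarization, which does not affect the rate integrated over the azimuth.

The emitted photon contributes the coupling and mode density
\begin{align}
 \frac{e^2\beta^2d^3q_{\rm ph}}{(2\pi)^3\,2\xi\omega}=\frac{\alpha\beta^2}{2\pi}\,\omega^2\xi\,d\xi\,d\cos\vartheta,\nn
\end{align}
where $q_{\rm ph}$ is its wave vector in space.
A TE photon couples to $n$ with unit strength.
A TM photon has the in-plane component $\cos\vartheta$, while the unit TM vector in the sheet has the spatial component $1/\eta$.
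Its coupling therefore has magnitude $|\cos\vartheta|/\eta=Y$.
Screening multiplies each amplitude by the ratio of the screened propagator to the bare one, which is $1/(1+\lambda Y)$ for TM and $Y/(Y+\lambda)$ for TE.
Combining these factors with Eq.~(\ref{eq:S}) gives Eq.~(\ref{eq:spec}).

The normalization can be checked directly for $\beta\to0$, where the transitions are vertical.
Resolve the incident and emitted polarizations $\epsilon$ and $\epsilon'$ parallel and perpendicular to the electron momentum.
Up to phases, the one-photon matrix element is $\epsilon_\perp$, and second-order perturbation theory gives $2(\epsilon_\perp\epsilon'_\parallel/\xi-\epsilon_\parallel\epsilon'_\perp)/\omega$ for the two-photon one.
The densities of pair states are in the ratio $1-\xi$.
Averaging over directions, we find $S_s=2(1-\xi)(1+\xi^2)/\xi^2\omega^2$, in agreement with Eq.~(\ref{eq:S}).

\begin{thebibliography}{99}

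\bibitem{Ando2002} T. Ando, Y. Zheng, and H. Suzuura, J. Phys. Soc. Jpn. {\bf 71}, 1318 (2002).

\bibitem{Nair2008} R. R. Nair {\it et al.}, Science {\bf 320}, 1308 (2008).

\bibitem{Sasaki2023} K. Sasaki, {\it Stationary Two-State System in Optics using Layered Materials}, arXiv:2303.08395.

\bibitem{Sasaki2022} K. Sasaki, K. Hitachi, M. Kamada, T. Yokosawa, T. Ochi, and T. Matsui, {\it Introducing Corrections to the Reflectance of Graphene by Light Emission}, arXiv:2208.01311.

\bibitem{Mishchenko2008} E. G. Mishchenko, Europhys. Lett. {\bf 83}, 17005 (2008).

\bibitem{Sheehy2009} D. E. Sheehy and J. Schmalian, Phys. Rev. B {\bf 80}, 193411 (2009).

\bibitem{Link2016} J. M. Link, P. P. Orth, D. E. Sheehy, and J. Schmalian, Phys. Rev. B {\bf 93}, 235447 (2016).

\bibitem{Teber2012} S. Teber, Phys. Rev. D {\bf 86}, 025005 (2012); A. V. Kotikov and S. Teber, Phys. Rev. D {\bf 87}, 087701 (2013).
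See also I. F. Herbut and V. Mastropietro, arXiv:1304.1988.

\bibitem{Teber2018} S. Teber and A. V. Kotikov, Phys. Rev. D {\bf 97}, 074004 (2018), arXiv:1801.10385.

\bibitem{Huh2015} Y. Huh and P. Strack, J. High Energy Phys. 01 (2015) 147.

\bibitem{Giombi2016} S. Giombi, G. Tarnopolsky, and I. R. Klebanov, J. High Energy Phys. 08 (2016) 156.

\bibitem{DiPietro2019} L. Di Pietro, D. Gaiotto, E. Lauria, and J. Wu, arXiv:1902.09567.

\bibitem{Kashuba2009} O. Kashuba and V. I. Fal'ko, Phys. Rev. B {\bf 80}, 241404(R) (2009).

\bibitem{Son2007} D. T. Son, Phys. Rev. B {\bf 75}, 235423 (2007).

\bibitem{Biloshytskyi2023} V. Biloshytskyi {\it et al.}, {\it Forward light-by-light scattering and electromagnetic correction to hadronic vacuum polarization}, arXiv:2209.02149.

\bibitem{Chong2010} Y. D. Chong, L. Ge, H. Cao, and A. D. Stone, Phys. Rev. Lett. {\bf 105}, 053901 (2010).

\bibitem{Gonzalez1994} J. Gonz\'alez, F. Guinea, and M. A. H. Vozmediano, Nucl. Phys. B {\bf 424}, 595 (1994).

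\bibitem{Cutkosky1960} R. E. Cutkosky, J. Math. Phys. {\bf 1}, 429 (1960).

\end{thebibliography}

\end{document}
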